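\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}

\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bX}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
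\newcommand{\sm}{\Psi^{-\infty}}

\begin{document}

\title[The higher relative index theorem]{A short proof of the higher relative index theorem for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the higher relative index theorem of Benameur and Heitsch, for leafwise Dirac operators on two foliated manifolds of bounded geometry which are identified outside compact sets. Any parametrix determines a superconnection with smoothing curvature, whose Chern form represents the Connes-Chern character of the analytic index. One transgression formula joins it to the Bismut superconnection. All the operators involved have finite propagation, so the identity holds in relative Haefliger cohomology. The only index theorem we quote is Bismut's pointwise formula for fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

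In this paper we give a simpler proof of the higher relative index theorem of Benameur and Heitsch, \cite[Theorem 4.2]{BH24}. Its ancestor is the theorem of Gromov and Lawson, \cite{GL83}, on two Dirac operators which coincide outside compact sets. That result was carried over to foliations with an invariant transverse measure in \cite{BH21}. In \cite{BH24} no measure is needed, and every component of the Connes-Chern character is computed. For closed manifolds the statement becomes the Haefliger cohomology version, \cite{BH04}, of the index theorem of Connes and Skandalis, \cite{CS84}.

\medskip

Let $(M,F)$ and $(M',F')$ be foliated manifolds of bounded geometry with Hausdorff holonomy groupoids. Let $D$ and $D'$ be leafwise Dirac operators, and suppose that an isometry $\varphi$ identifies all of these data outside compact sets. Parametrices give an analytic index $\Ind_a(D,D')$, and the Atiyah-Singer forms give a topological index $\Ind_t(D,D')$. The definitions are recalled in Sections \ref{setup} and \ref{chern}.

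\medskip

\noindent{\bf Theorem \ref{main}.} {\em In the relative Haefliger cohomology $H^*_c(M/F,M'/F';\varphi)$,}
$$
\ch(\Ind_a(D,D')) \;=\; \Ind_t(D,D').
$$

The proof in \cite{BH24} works with index idempotents throughout. It constructs a special family of parametrices, proves smoothness and propagation estimates for the resulting idempotents, and adapts the homotopy invariance arguments of \cite{BH04,BH08}. It then needs the small time limit of the character forms of these idempotents, for which it refers to standard techniques.

We avoid all of these steps, and keep one arbitrary parametrix fixed. The differential in Connes' $X$-trick, which defines the character, is the commutator with a \emph{flat} superconnection. Compressing this by the index idempotent gives a superconnection $\bB$ whose term of degree zero is $D^+$ and whose curvature is \emph{smoothing}. Let $\bA$ be the Bismut superconnection, and put $\omega(\bX)=\Str f(\bX^2)$, where $f$ is a fixed finite propagation substitute for the exponential. The whole proof is the chain
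$$
\ch(\Ind_a(D,D')) \;=\; [\omega(\bB+D^-)] \;=\; [\omega(\bA)] \;=\; \Ind_t(D,D').
$$
Each equality is the transgression formula for one path. The first path is $\bB+t^2D^-$, and it is regular at $t=0$ because $\bB^2$ is smoothing. The second is a straight line. The third is the usual rescaling of $\bA$.

\medskip

The closest earlier method is that of Gorokhovsky and Lott, \cite{GoL03,GoL06}, who prove index formulae for cocompact groupoid actions after pairing with a closed trace. Two ideas used here are theirs. One is to compare a superconnection with the index idempotent by transporting the connection with a parametrix and scaling one half of $D$, \cite[Section 5]{GoL03}; see also Nistor, \cite{N97}. The other is to replace the heat operator of a superconnection by a function with compactly supported Fourier transform, \cite[Appendix]{GoL06}, in the spirit of Roe, \cite{R87}. The Bismut superconnection of a foliation is due to Heitsch, \cite{H95}, and Lemma \ref{hadamard} is Hadamard's classical parametrix construction. What we add is the use of the flat superconnection, which reduces the comparison with the idempotent to a few lines, and an arrangement of the argument in which every limit comes with a primitive that is compatible near infinity. Primitives are needed because Haefliger cohomology is not Hausdorff in general, so it is not detected by currents.

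From \cite{BH04,BH08,BH24} we take only definitions. Apart from standard facts about elliptic operators and finite propagation speed, the one result we quote is Theorem \ref{bismut}, Bismut's formula for a heat coefficient on a fibration.

\section{The Setup}\label{setup}

Let $M$ be a complete Riemannian manifold, and $F$ an oriented foliation of even dimension $p$ and codimension $q$, with Hausdorff holonomy groupoid $\cG$. We do not assume that $F$ is Riemannian. Put $\nu=TF^\perp$, and give $TF$ the projection of the Levi-Civita connection. Let $\cE=\cE^+\oplus\cE^-$ be a Hermitian Clifford bundle for $TF$ with a Clifford connection, for instance the leafwise spinor bundle $\cS$ twisted by a Hermitian bundle. A Clifford connection given only along the leaves is first extended to $M$ by a partition of unity. The leafwise Dirac operator, lifted to the holonomy covers of the leaves, is $D=D^++D^-$, where $D^\pm$ maps sections of $\cE^\pm$ to sections of $\cE^\mp$. Its Atiyah-Singer form is $\AS(D)=\widehat A(TF)\ch(\cE/\cS)$, with all curvatures divided by $2\pi i$.

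As in \cite[Section 2]{BH24}, we assume bounded geometry. Thus the injectivity radii of the leaves are bounded below, and there is a uniformly locally finite good cover by foliation charts $U_i\cong B^p\times T_i$, in which the metric, its inverse, the coordinate changes and the bundle data are bounded. Here and below, \emph{bounded} means that each derivative is bounded uniformly in $i$. Fix bounded functions $\phi_i$ with $\sum\phi_i^2=1$, supported at a uniformly positive distance from the boundary of $U_i$.

Let $(M',F',\cE',D')$ be a second set of such data. Let $\varphi$ be an isometry between the complements of compact subsets of $M$ and $M'$, which preserves the oriented foliations and is covered by an isomorphism of graded Clifford bundles with connection. The charts and the $\phi_i$ are chosen so that $\varphi$ pairs all but finitely many of them. \emph{From now on we work on $M\amalg M'$.} So $D$ stands for $(D,D')$, $T$ is the disjoint union of all the transversals, and so on. An object is \emph{compatible} if $\varphi$ identifies its two halves outside a compact set.

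\medskip

Consider the bounded compatible forms on $T$ with compact support in each $T_i$. Let $\cW$ be the subspace of sums $\sum(\alpha-h_\gamma^*\alpha)$, where $h_\gamma$ is the holonomy along a leafwise path $\gamma$ and $\alpha$ has compact support in its range. In each sum the $\alpha$ are uniformly bounded, the paths are distinct and of bounded length, and all but finitely many terms are paired by $\varphi$. The relative Haefliger complex $\cA^*$ is the quotient by the closure of $\cW$, and its cohomology is $H^*_c(M/F,M'/F';\varphi)$. The only limits we take are uniform with all derivatives, have supports in fixed compact subsets of the $T_i$, and are compatible outside one fixed compact set. All we use about the closure is that it is stable under such limits.

Integration over the leaves is given by $\int_F\xi=\sum_i\int_{U_i}\phi_i^2\,\xi$, where $\int_{U_i}$ is integration over the fibers of $U_i\to T_i$.

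\medskip

We consider $\cG$-invariant families $a$ of operators on sections of $\cE$ over the holonomy covers, with coefficients in $\wedge\nu^*$. Let $r,s:\Gamma\to T$ be the \'etale groupoid of holonomy classes of leafwise paths with ends in $T$. A class $\gamma$ from $T_j$ to $T_i$ singles out two plaques in a holonomy cover. Let $a_\gamma=\phi_i\,a\,\phi_j$ be the block of $a$ between them. In coordinates it is an operator on $\R^p$ with coefficients in $\wedge T^*_\gamma\Gamma$, and
\begin{equation}\label{blocks}
(ab)_\gamma=\sum_{\gamma_1\gamma_2=\gamma}a_{\gamma_1}b_{\gamma_2}.
\end{equation}

\begin{definition}
$\Psi$ is the space of compatible families $a$ such that:
\begin{enumerate}
\item $a_\gamma$ is supported on classes of paths of bounded length;
\item $a_\gamma$ is smooth in $\gamma$, and each of its derivatives has some order $n$. This means that it maps the Sobolev space $H^{m+n}$ to $H^m$ for every integer $m$, with a bound independent of $\gamma$.
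\end{enumerate}
$\sm$ is the subspace in which all the orders may be taken arbitrarily negative.
\end{definition}

By (\ref{blocks}), $\Psi$ is an algebra and $\sm$ is an ideal. By the Sobolev theorem, $\sm$ consists of the compatible bounded smooth kernels of finite propagation. It is the relative algebra $C^\infty_u$ of \cite{BH24}, with form coefficients. For families depending on a parameter, we include the derivatives in the parameter in (2), and we require all conditions uniformly on compact intervals.

Bounded compatible leafwise differential operators lie in $\Psi$. Patching local pseudodifferential parametrices, with the same choices on paired charts, gives $G\in\Psi$ of order $-2$ which inverts $D^2$ modulo $\sm$; see \cite{C79,Sh92}.

Let $\nabla$ be the covariant derivative on $\cE$ in the directions of $\nu$. In a chart it is the exterior derivative of $T_i$ plus a first order leafwise operator with $1$-form coefficients. Hence $\theta=\nabla^2$ lies in $\Psi$, and the graded commutator $\pa a=[\nabla,a]$ preserves $\Psi$ and $\sm$. For $b\in\sm$ put
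$$
\Tr b=\int_F\tr b(x,x)\,dx_F\;\in\;\cA^*.
$$
On $T_i$ this is the operator trace of $\phi_i b\phi_i$ on the plaques. The next lemma is well known for closed manifolds, \cite{BH04}.

\begin{lemma}\label{trace}
If $a\in\Psi$ and $b\in\sm$, then $\Tr[a,b]=0$ and $d\Tr b=\Tr\pa b$ in $\cA^*$.
\end{lemma}

\begin{proof}
The form $\alpha(\gamma)=\tr(a_\gamma b_{\gamma^{-1}})$ on $\Gamma$ is bounded, compatible, and supported on paths of bounded length. By (\ref{blocks}), $\Tr[a,b]=r_*\alpha-s_*\alpha$, where $r_*$ and $s_*$ sum over the fibers. The holonomy maps of these paths are bounded, and are defined on balls of a uniform size. So a fine enough bounded compatible partition of unity on $T$ cuts $\alpha$ into pieces, each supported in the graph of one holonomy map. Thus $r_*\alpha-s_*\alpha\in\cW$.

On $T_i$ we have
$$
d\tr(\phi_ib\phi_i)=\tr[\nabla,\phi_ib\phi_i]=\tr(\phi_i(\pa b)\phi_i)+\int_{U_i}\pa(\phi_i^2)\wedge\tr b(x,x)\,dx_F .
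$$
In the last term insert $\sum_j\phi_j^2$, and move the $j$-th summand to $T_j$ by holonomy. The total changes by an element of $\cW$, and it becomes zero because $\sum_i\pa(\phi_i^2)=0$.
\end{proof}

\section{Chern characters in Haefliger cohomology}\label{chern}

We use Quillen's superconnections, \cite{Q85}, in matrix form. On a graded bundle, a $2\times2$ matrix $X$ is even if its diagonal entries have even form degree and its other entries have odd form degree. It is odd in the opposite case. Put
$$
\Str X=\Tr X_{11}-(-1)^{|X|}\Tr X_{22}.
$$
A \emph{superconnection} $\bX$ is $\diag(\nabla,-\nabla)$ plus an odd matrix with entries in $\Psi$. Its curvature $\bX^2$ has entries in $\Psi$. By Lemma \ref{trace}, $\Str$ vanishes on supercommutators with one factor in $\sm$, and $d\Str X=\Str[\bX,X]$ for $X\in\sm$.

\medskip

Fix any parametrix for $D^+$, that is, any $Q\in\Psi$ of form degree zero from $\cE^-$ to $\cE^+$ such that
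$$
S=1-QD^+\quad\text{and}\quad R=1-D^+Q
$$
lie in $\sm$. One choice is $GD^-$. Put $\widetilde Q=(1+S)Q$, so that
\begin{equation}\label{SR}
S^2+\widetilde QD^+=1,\qquad R^2+D^+\widetilde Q=1.
\end{equation}
Let $\pi_-$ be the projection onto $\cE^-$, and set
$$
u=\begin{pmatrix}S\\ D^+\end{pmatrix},\qquad v=\begin{pmatrix}S&\widetilde Q\end{pmatrix},\qquad
A=uv-\pi_-=\begin{pmatrix}S^2&Q(R+R^2)\\ RD^+&-R^2\end{pmatrix}\in\sm .
$$
Since $vu=1$, the operator $A+\pi_-$ is an idempotent. By definition, $\Ind_a(D,D')=[A+\pi_-]-[\pi_-]$.

Its Connes-Chern character is defined by Connes' $X$-trick, \cite[III.3, Lemma 9]{C94}, \cite[Section 3]{BH08}, \cite[Section 3]{BH24}. One gives $M_2(\sm)$ the product $X\Theta Y$ and the trace $\Str(X\Theta)$, where $\Theta=\diag(1,\theta)$. One identifies $A$ with $\hat A=\diag(A,0)$, whose differential is
$$
\delta A=\begin{pmatrix}\pa A&A\\ A&0\end{pmatrix}.
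$$
Then $\ch(\Ind_a(D,D'))$ is the class of the trace of $A\exp(-(\delta A)^2/2\pi i)$. (In \cite{BH08} the coefficients lie in $s^*\!\wedge T^*M$. The extra directions contribute nothing to $\pa A$ or $\theta$, by invariance.)

Grade $\cE\oplus\cE$ by making the first copy even and the second odd, and consider the superconnection
$$
\bD=\begin{pmatrix}\nabla&-\theta\\ 1&-\nabla\end{pmatrix}.
$$
Multiplying out gives $\bD^2=0$ and $[\bD,\hat A]=(\delta A)\Theta$. The map $X\mapsto X\Theta$ turns the product above into the ordinary one, and it fixes $\hat A$. So the definition reads
\begin{equation}\label{chdef}
\ch(\Ind_a(D,D'))=\Bigl[\,\Str\Bigl(\hat A\,\exp\bigl(-[\bD,\hat A]^2/2\pi i\bigr)\Bigr)\Bigr],
\end{equation}
with ordinary matrix products.

\begin{lemma}\label{flat}
There is a superconnection $\bB$ on $\cE^+\oplus\cE^-$ whose term of form degree zero is $D^+$, and such that $\bB^2\in\sm$. For $k\geq1$, $\Str\bB^{2k}$ is a $2k$-form. The form in {\em (\ref{chdef})} differs by an exact form from
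$$
\Tr S^2-\Tr R^2+\Str\bigl(e^{-\bB^2/2\pi i}-1\bigr).
$$
\end{lemma}

\begin{proof}
The projection $\hat\pi=\diag(\pi_-,\pi_-)$ commutes with $\bD$. Hence the idempotent $e=\hat A+\hat\pi=\diag(uv,\pi_-)$ satisfies $[\bD,e]=[\bD,\hat A]\in\sm$. Write $e=\hat u\hat v$ with $\hat u=\diag(u,\iota)$ and $\hat v=\diag(v,\pi_-)$, where $\iota$ is the inclusion of $\cE^-$. Then $\hat v\hat u=1$, so
$$
\bB=\hat v\,\bD\,\hat u=\begin{pmatrix}\nabla+v\,\pa u&-\widetilde Q\theta\\ D^+&-\nabla\end{pmatrix}
$$
is a superconnection with the required term of degree zero. Since $\bD^2=0$,
$$
\bB^2=\hat v\,\bD e\bD\,\hat u=\hat v\,[\bD,e]^2\,\hat u\;\in\;\sm .
$$
As $[\bD,e]^2$ commutes with $e$, we get for $k\geq 1$
$$
\Str\bB^{2k}=\Str\bigl(e[\bD,\hat A]^{2k}\bigr)=\Str\bigl(\hat A[\bD,\hat A]^{2k}\bigr)+d\Str\bigl(\hat\pi\hat A[\bD,\hat A]^{2k-1}\bigr).
$$
The diagonal entries of $[\bD,\hat A]^{2k}$ have form degree $2k$. Finally, $\Str\hat A=\Tr S^2-\Tr R^2$.
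\end{proof}

\section{The Theorem}\label{statement}

The forms $\AS(D)$ and $\AS(D')$ are closed, bounded and compatible. The relative topological index is
$$
\Ind_t(D,D')=\Bigl[\int_F\AS(D),\ \int_{F'}\AS(D')\Bigr].
$$
Let $Z$ and $Z'$ be closed holonomy invariant Haefliger currents which agree near infinity. Let $T(s)$ and $T'(s)$ be increasing finite unions of transversals which exhaust those of $M$ and $M'$, and whose complements correspond under $\varphi$. For a compatible pair of forms $(\xi,\xi')$, the number $Z(\xi|_{T(s)})-Z'(\xi'|_{T'(s)})$ is eventually constant in $s$. Its limit defines the pairing of $H^*_c(M/F,M'/F';\varphi)$ with $(Z,Z')$.

\begin{theorem}[The higher relative index theorem, \cite{BH24}]\label{main}
For the data of Section \ref{setup} and any parametrix $Q$, the form in {\em (\ref{chdef})} is closed, and
$$
\ch(\Ind_a(D,D'))=\Ind_t(D,D')\quad\text{in } H^*_c(M/F,M'/F';\varphi).
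$$
In particular, for $(Z,Z')$ as above,
$$
\langle\ch(\Ind_a(D,D')),(Z,Z')\rangle=\lim_{s\to\infty}\Bigl(\Bigl\langle\int_F\AS(D)\Big|_{T(s)},Z\Bigr\rangle-\Bigl\langle\int_{F'}\AS(D')\Big|_{T'(s)},Z'\Bigr\rangle\Bigr).
$$
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item The theorem shows that (\ref{chdef}) does not depend on $Q$. We do not use this fact in the proof.
\item The parametrices of \cite{BH24} have the form $\int\rho(s)\int_0^s\sin(\sigma D)\,d\sigma\,ds$ with $\rho\in C_c^\infty(\R)$. They are parametrices in our sense, by the proof of Lemma \ref{wave}.
\item The further theorems of \cite{BH24} on index bundles require spectral hypotheses. They are not considered here.
\end{enumerate}
\end{remarks}

\section{Proof of the Theorem}\label{proofs}

We first define $\omega(\bX)$ and derive its transgression formula. We then evaluate its class for $\bB+D^-$ and for the Bismut superconnection.

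For an even function $\rho\in C_c^\infty(-1,1)$, put
$$
f(\lambda)=\int\rho(s)\cos(s\sqrt\lambda)\,ds .
$$
The number $f^{(k)}(0)$ is a non-zero multiple of the moment $\int s^{2k}\rho(s)\,ds$, and finitely many moments can be prescribed. So we may fix a complex valued $\rho$ such that
\begin{equation}\label{jet}
f^{(k)}(0)=(-2\pi i)^{-k},\qquad 0\leq k\leq q.
\end{equation}
That is, $f$ agrees with $e^{-\lambda/2\pi i}$ to order $q$ at $0$.

Our operators may depend on a parameter $t$. We treat $t$ as one more transverse coordinate, so $dt$ may occur among the coefficients and $dt\,\pa_t$ is added to $\nabla$. Lemma \ref{trace} holds unchanged.

\begin{lemma}\label{wave}
Let $L=\epsilon^2D^2+N$, where $\epsilon\in\R$, and $N\in\Psi$ is even and has no term of form degree zero. Both may depend smoothly on $t$. There is a unique smooth family $C(s)$ in $\Psi$ with
$$
C''+LC=0,\qquad C(0)=1,\qquad C'(0)=0 .
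$$
The operator $f(L)=\int\rho(s)C(s)\,ds\in\Psi$ has the following properties.
\begin{enumerate}
\item Where $\epsilon\neq0$, $f(L)\in\sm$.
\item If $L$ is the curvature of a superconnection $\bX$, then $[\bX,f(L)]=0$.
\item If $L_1-L_2\in\sm$, then $f(L_1)-f(L_2)\in\sm$. This holds also where $\epsilon=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each holonomy cover, $e^{isD}$ is unitary and has propagation at most $|s|$, \cite{Ch73}. It commutes with $D$, so by the elliptic estimates it is uniformly bounded on every $H^m$. For small $|s|$, the operator $e^{isD}\phi_j$ is computed inside the chart $U_j$, and so it is compatible. If $y$ is a transverse coordinate in that chart, then
$$
\pa_ye^{isD}=i\int_0^se^{i(s-\sigma)D}(\pa_yD)\,e^{i\sigma D}\,d\sigma .
$$
Thus each derivative in $y$, like each derivative in $s$, raises the order by at most one. So $e^{isD}$ is a smooth family in $\Psi$ for small $s$, and for all $s$ by the group law. When $N=0$ we may therefore take $C(s)=\cos(s\epsilon D)$.

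Whenever $C$ exists, the problem $X''+LX=Y$, $X(0)=X'(0)=0$, is solved by Duhamel's formula
\begin{equation}\label{duhamel}
X(s)=\int_0^s\int_0^{s-\sigma}C(\tau)\,Y(\sigma)\,d\tau\,d\sigma .
\end{equation}
For general $N$, write the equation as $C''+\epsilon^2D^2C=-NC$ and iterate (\ref{duhamel}) for $\epsilon^2D^2$. The iteration stops, since a product containing more than $q+1$ factors $N$ vanishes. Solutions are unique, even among leafwise distributions. Indeed, the term of lowest form degree in the difference of two solutions satisfies the wave equation of $\epsilon^2D^2$ with zero data.

For (2), note that $X=[\bX,C]$ satisfies $X''+LX=0$ with zero data. For (3), apply (\ref{duhamel}) to $X=C_1-C_2$, which satisfies $X''+L_1X=(L_2-L_1)C_2\in\sm$.

For (1), put $G_\epsilon=\epsilon^{-2}G$. The finite sum $P=\sum_l(-G_\epsilon N)^lG_\epsilon$ inverts $L$ modulo $\sm$. So, for every $j$,
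$$
f(L)\;\equiv\; P^jL^jf(L)\;=\;(-1)^jP^j\int\rho^{(2j)}(s)\,C(s)\,ds \pmod{\sm}.
$$
The orders of the last integral and of its derivatives do not depend on $j$. Each non-zero word in $P^j$ has at least $j$ letters $G_\epsilon$ and at most $q+1$ letters $N$. So the order of any fixed derivative of $P^j$ tends to $-\infty$ as $j\to\infty$.
\end{proof}

Let $\bX$ be a superconnection whose term of form degree zero has square $\epsilon^2D^2$, with $\epsilon\neq0$. By (1) and (2),
$$
\omega(\bX)=\Str f(\bX^2)\;\in\;\cA^*
$$
is defined and closed. Given a smooth family $\bX_t$ of such superconnections, apply this to $\bX_t+dt\,\pa_t$. We obtain a closed form
$$
\Str f(\bX_t^2+dt\,\pa_t\bX_t)=\omega(\bX_t)+dt\wedge\beta_t .
$$
Closedness gives $\pa_t\,\omega(\bX_t)=d\beta_t$, and hence the transgression formula
\begin{equation}\label{transgression}
\omega(\bX_1)-\omega(\bX_\tau)=d\int_\tau^1\beta_t\,dt .
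\end{equation}

\begin{proposition}\label{analytic}
The form in {\em (\ref{chdef})} differs from $\omega(\bB+D^-)$ by an exact form.
\end{proposition}

\begin{proof}
Take $\bX_t=\bB+t^2D^-$, for $0\leq t\leq1$. Then
$$
\bX_t^2+dt\,\pa_t\bX_t=\bB^2+\Lambda,\qquad
\Lambda=t^2[\bB,D^-]+2t\,dt\,D^-=\begin{pmatrix}t^2D^-D^+&*\\0&t^2D^+D^-\end{pmatrix},
$$
where $*$ has form degree one. Lemma \ref{wave} applies to $\bB^2+\Lambda$ and to $\Lambda$, with $\epsilon=t$. Since $\bB^2\in\sm$, part (3) shows that
$$
K=f(\bB^2+\Lambda)-f(\Lambda)
$$
is a smooth family in $\sm$ on the \emph{closed} interval $[0,1]$. At $t=0$ we have $\Lambda=0$ and $\bB^2$ is nilpotent, so $K$ is given by a finite Taylor series. By (\ref{jet}), its supertrace there is $\Str(e^{-\bB^2/2\pi i}-1)$.

The matrix $f(\Lambda)$ is triangular, with diagonal entries $f_+=f(t^2D^-D^+)$ and $f_-=f(t^2D^+D^-)$. We have $D^+f_+=f_-D^+$. So for $t>0$, (\ref{SR}) and Lemma \ref{trace} give
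$$
\Str f(\Lambda)=\Tr f_+-\Tr f_-=\Tr(S^2f_+)-\Tr(R^2f_-).
$$
The right side is smooth on $[0,1]$, and equals $\Tr S^2-\Tr R^2$ at $t=0$.

Thus $\omega(\bX_t)+dt\wedge\beta_t=\Str K+\Str f(\Lambda)$ extends smoothly to $t=0$, and $\omega(\bX_t)$ tends to the form displayed in Lemma \ref{flat}. Now let $\tau\to0$ in (\ref{transgression}).
\end{proof}

For the topological side we need to compare $f(t^2L)$ with the heat kernel. A generalized Laplacian $L$ on a leaf is the Bochner Laplacian of a unique connection $\nabla^L$, plus an endomorphism. In normal coordinates $z$ about a point $y$, let $r=|z|$, let $J$ be the volume density, and put $\cT=\nabla^L_{r\pa_r}+\frac12r\pa_r\log J$. The \emph{heat coefficients} $\Phi_j(\cdot,y)$ are the coefficients of the formal heat kernel $(4\pi t)^{-p/2}e^{-r^2/4t}\sum t^j\Phi_j$. They are the smooth solutions of
\begin{equation}\label{transport}
\cT\Phi_0=0,\qquad \Phi_0(y,y)=1,\qquad (\cT+j)\Phi_j=-L\Phi_{j-1};
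\end{equation}
see \cite[Section 2.5]{BGV92}. They are found by integrating along rays, so they are bounded and compatible when $L$ is. For the next lemma, compare \cite[Section 17.4]{Ho85}.

\begin{lemma}\label{hadamard}
Let $L=D^2+N$ be as in Lemma \ref{wave}, with $N$ a leafwise differential operator of order at most one. Then, as $t\to0$,
$$
f(t^2L)(x,x)\;\sim\;\sum_{j\geq0}m_j\,t^{2j-p}\,\Phi_j(x,x),
$$
uniformly in $x$ and with all derivatives. The $m_j$ are constants, and $m_{p/2+k}=(4\pi)^{-p/2}(2\pi i)^{-k}$ for $0\leq k\leq q$.
\end{lemma}

\begin{proof}
Let $E_j(s,z)$ be the inverse Fourier transform on $\R^p$ of $(-\pa_\lambda)^j\cos(s\sqrt\lambda)$, evaluated at $\lambda=|\xi|^2$. It is radial, and it is supported in $|z|\leq|s|$ by the Paley-Wiener theorem. Let $\Delta$ be the positive Euclidean Laplacian. Taking Fourier transforms, one checks that $(\pa_s^2+\Delta)E_0=0$, and that
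$$
(\pa_s^2+\Delta)E_j=jE_{j-1},\qquad -2r^{-1}\pa_rE_j=E_{j-1}\qquad(j\geq1).
$$
For a smooth radial function $g$ we have
$$
L(g\Phi)=(\Delta g)\Phi-2r^{-1}(\pa_rg)\,\cT\Phi+g\,L\Phi .
$$
This applies to $E_j$, which becomes smooth after integration against a test function of $s$. For small $|s|$, put $W_n=\sum_{j\leq n}E_j\Phi_j$. By (\ref{transport}) the terms telescope, and
$$
(\pa_s^2+L)W_n=E_n\,L\Phi_n .
$$
Moreover $W_n$ has the same initial data as the kernel of $C(s)$. So $C-W_n$ is given by (\ref{duhamel}), with $Y=-E_nL\Phi_n$.

The Fourier transform of $E_n$ is $O\bigl(s^{2n}(1+|s\xi|)^{-n}\bigr)$. So, given $l$, the kernel $Y(s)$ is $O(|s|^l)$ in the uniform $C^l$ norm once $n$ is large. The orders of $C$ and of its derivatives do not depend on $n$. By the Sobolev theorem, the same estimate therefore holds for $C-W_n$, after increasing $n$.

Now $f(t^2L)=\int\rho(s)C(ts)\,ds$, and $\int\rho(s)E_j(ts,0)\,ds=m_jt^{2j-p}$, where
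$$
m_j=(2\pi)^{-p}\int_{\R^p}(-1)^jf^{(j)}(|\xi|^2)\,d\xi .
$$
This proves the expansion. Polar coordinates and integration by parts give $m_{p/2+k}=(4\pi)^{-p/2}(-1)^kf^{(k)}(0)$, and we conclude by (\ref{jet}).
\end{proof}

Each chart $U_i\to T_i$ is a fibration with horizontal distribution $\nu$, so it has a Bismut superconnection
$$
\bA=D+\bA_{[1]}+\bA_{[2]},
$$
\cite[Section 10.3]{BGV92}. The term $\bA_{[1]}$ is $\nabla$ corrected by the mean curvature of the leaves, and $\bA_{[2]}$ is a constant times Clifford multiplication by the curvature of $\nu$. These terms do not depend on the chart. So $\bA$ is a superconnection in our sense, and $\bA^2$ is a leafwise generalized Laplacian. By Koszul's formula, our connection on $TF$ does not depend on the metric on $\nu$, so it is the one used by Bismut.

\begin{theorem}[Bismut, \cite{B86}; {\cite[Theorems 10.21 and 10.23]{BGV92}}]\label{bismut}
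Consider a fibration with closed oriented fibers of even dimension $p$, together with a fiber metric, a horizontal distribution, and a Clifford bundle with a Clifford connection. Let $\Phi_j$ be the heat coefficients of $\bA^2$. Then, at every point $x$, the forms
$$
(4\pi)^{-p/2}(2\pi i)^{-k}\str\Phi_{p/2+k}(x,x)\,dx_F\qquad\text{and}\qquad\AS(D)
$$
have the same component of vertical degree $p$ and horizontal degree $2k$.
\end{theorem}

Both forms depend only on the germ of the data at $x$, and every such germ occurs in a product fibration with torus fibers. So the identity holds on $M\amalg M'$.

\begin{proposition}\label{topological}
$[\omega(\bA)]=\Ind_t(D,D')$.
\end{proposition}

\begin{proof}
Take $\bX_t=tD+\bA_{[1]}+t^{-1}\bA_{[2]}$, for $0<t\leq1$. Let $\mu_t$ be the automorphism which multiplies $j$-forms on $T$ by $t^{-j}$, and $dt$ by $t^{-2}$. Then
$$
\bX_t^2+dt\,\pa_t\bX_t=\mu_t(t^2L),\qquad\text{where}\quad L=\bA^2+dt\,(D-\bA_{[2]}).
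$$
Hence $\omega(\bX_t)+dt\wedge\beta_t=\mu_t\Str f(t^2L)$. The operator $L$ does not depend on $t$, and Lemma \ref{hadamard} applies to it. So $\omega(\bX_t)$ and $\beta_t$ have asymptotic expansions in integer powers of $t$. Their coefficients and remainders are bounded, and are compatible outside one compact set.

In degree $2k$, the constant term of $\omega(\bX_t)$ comes from $j=p/2+k$. By Lemma \ref{hadamard} and Theorem \ref{bismut}, it is the degree $2k$ part of $\int_F\AS(D)$. Integrating the expansion of $\beta_t$ gives
$$
\int_\tau^1\beta_t\,dt=\sum_{l=1}^{n}\tau^{-l}\eta_l+(\log\tau)\,\eta'+\eta_0+o(1)\qquad(\tau\to0),
$$
with bounded compatible forms $\eta_l$ and $\eta'$. We may compare coefficients in (\ref{transgression}), starting with the most singular, because the closure of $\cW$ is stable under these limits. The constant terms give $\omega(\bA)-\int_F\AS(D)=d\eta_0$.
\end{proof}

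\begin{proof}[Proof of Theorem \ref{main}]
Both $\bA$ and $\bB+D^-$ have $D$ as their term of form degree zero. So (\ref{transgression}) applies to the straight line between them, and $[\omega(\bB+D^-)]=[\omega(\bA)]$. By Propositions \ref{analytic} and \ref{topological}, the form in (\ref{chdef}) is closed and represents $\Ind_t(D,D')$. Pairing with $(Z,Z')$ gives the scalar formula.
\end{proof}

\begin{thebibliography}{BGV92}

\bibitem[BH04]{BH04} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry I. Higher families index theory}, K-Theory {\bf 33} (2004) 151--183. Corrigendum, ibid. {\bf 36} (2005) 397--402.

\bibitem[BH08]{BH08} M-T. Benameur and J. L. Heitsch, {\em Index theory and non-commutative geometry II. Dirac operators and index bundles}, J. K-Theory {\bf 1} (2008) 305--356.

\bibitem[BH21]{BH21} M-T. Benameur and J. L. Heitsch, {\em Dirac operators on foliations with invariant transverse measures}, J. Funct. Anal. {\bf 284} (2023), Paper No. 109742.

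\bibitem[BH24]{BH24} M-T. Benameur and J. L. Heitsch, {\em Higher relative index theorems for foliations}, arXiv:2402.10316.

\bibitem[BGV92]{BGV92} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac Operators}, Grundlehren Math. Wiss. {\bf 298}, Springer, 1992.

\bibitem[B86]{B86} J.-M. Bismut, {\em The Atiyah-Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. {\bf 83} (1986) 91--151.

\bibitem[Ch73]{Ch73} P. R. Chernoff, {\em Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. {\bf 12} (1973) 401--414.

\bibitem[C79]{C79} A. Connes, {\em Sur la th\'eorie non commutative de l'int\'egration}, Lecture Notes in Math. {\bf 725}, Springer, 1979, 19--143.

\bibitem[C94]{C94} A. Connes, {\em Noncommutative Geometry}, Academic Press, 1994.

\bibitem[CS84]{CS84} A. Connes and G. Skandalis, {\em The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. {\bf 20} (1984) 1139--1183.

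\bibitem[GoL03]{GoL03} A. Gorokhovsky and J. Lott, {\em Local index theory over \'etale groupoids}, J. Reine Angew. Math. {\bf 560} (2003) 151--198.

\bibitem[GoL06]{GoL06} A. Gorokhovsky and J. Lott, {\em Local index theory over foliation groupoids}, Adv. Math. {\bf 204} (2006) 413--447.

\bibitem[GL83]{GL83} M. Gromov and H. B. Lawson, Jr., {\em Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. I.H.E.S. {\bf 58} (1983) 83--196.

\bibitem[H95]{H95} J. L. Heitsch, {\em Bismut superconnections and the Chern character for Dirac operators on foliated manifolds}, K-Theory {\bf 9} (1995) 507--528.

\bibitem[Ho85]{Ho85} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators III}, Grundlehren Math. Wiss. {\bf 274}, Springer, 1985.

\bibitem[N97]{N97} V. Nistor, {\em Super-connections and non-commutative geometry}, Fields Inst. Commun. {\bf 17} (1997) 115--136.

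\bibitem[Q85]{Q85} D. Quillen, {\em Superconnections and the Chern character}, Topology {\bf 24} (1985) 89--95.

\bibitem[R87]{R87} J. Roe, {\em Finite propagation speed and Connes' foliation algebra}, Math. Proc. Cambridge Philos. Soc. {\bf 102} (1987) 459--466.

\bibitem[Sh92]{Sh92} M. A. Shubin, {\em Spectral theory of elliptic operators on non-compact manifolds}, Ast\'erisque {\bf 207} (1992) 35--108.

\end{thebibliography}

\end{document}
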